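\documentclass{article}
\title{Most routes have a shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[nameinlink]{cleveref}
  \crefname{thm}{Theorem}{Theorems}
  \crefname{lemma}{Lemma}{Lemmas}
  \crefname{prop}{Proposition}{Propositions}
  \crefname{section}{Section}{Sections}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\maketitle
\begin{abstract}
  Connect the points of a planar Poisson process by a translation-invariant road network, in which the mean length of a route is at most linear in the distance between its ends.
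  Must the large balls of this network have a limit shape?
  Aldous conjectured that they must.
  We prove that they do once a set of points of density zero is discarded.
  The almost sure and $L^1$ forms of the conjecture are false, and we find exactly which moment exponents make them true.
  For other ergodic point processes, even exponential moments do not give a limit in probability.

  The positive results come from a shape theorem with no moment assumption: for every stationary random metric, an almost sure linear upper bound already implies a limit shape.
\end{abstract}

\section{Introduction}

A \textbf{network} is a pair $(\Pi,D)$, where $\Pi$ is a non-empty locally finite subset of $\R^d$ and $D\colon\Pi\times\Pi\to[0,\infty)$ is a pseudometric.
One should think of $\Pi$ as a set of cities and of $D(x,y)$ as the length of the shortest route from $x$ to $y$.
A random network is \textbf{stationary} if its law is invariant under translations by $\Z^d$ and $\E|\Pi\cap[0,1)^d|<\infty$.
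Stationary first passage percolation with finite edge weights is an example, with $\Pi=\Z^d$.
In a \textbf{Poisson network}, $\Pi$ is a Poisson process of intensity $1$, and the law of $(\Pi,D)$ is invariant and ergodic under the action of $\R^d$.
Nothing else is assumed about the way $D$ depends on $\Pi$.
We call a network \textbf{geometric} if $D(x,y)$ is always at least the Euclidean distance $\|x-y\|$, as it is for actual roads.

The question is whether $D$ looks like a seminorm $\mu$ on large scales, and this can be understood in several ways.
Let $x_0$ be the point of $\Pi$ nearest to the origin (ties are always broken lexicographically).
We say that $\mu$ is a \textbf{strong shape} of the network if
\begin{equation}\label{eq:shape}
  D(x_0,x)=\mu(x)+o(\|x\|) \qquad\text{as $\|x\|\to\infty$ in $\Pi$.}
\end{equation}
For a geometric network this is the usual shape theorem: for every $\eps>0$ and all large $t$, the ball $\{x\in\Pi: D(x_0,x)\le t\}$ lies between the sets $\{x\in\Pi:\mu(x)\le(1\pm\eps)t\}$.
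Let $Q_n:=[-n,n)^d$.
The \textbf{density} of $S\subset\Pi$ is the limit of $|S\cap Q_n|/|\Pi\cap Q_n|$, and its \textbf{lower density} is the corresponding $\liminf$.
We say that $\mu$ is a \textbf{weak shape} if \eqref{eq:shape} holds along a subset of $\Pi$ of density one.
Neither notion changes if $x_0$ is replaced by another point of $\Pi$, so almost sure statements about them also hold under the Palm measure.

For a bounded Borel set $A$ and $z\in\R^d$, put
\[
  m_p(A,z):=\E\sum_{\substack{x\in\Pi\cap A\\ y\in\Pi\cap(z+A)}}D(x,y)^p,
  \qquad
  \Delta_\mu(A,z):=\frac1{\|z\|}\sum_{\substack{x\in\Pi\cap A\\ y\in\Pi\cap(z+A)}}\big|D(x,y)-\mu(z)\big| .
\]
We call $\mu$ a \textbf{shape in probability}, or a \textbf{shape in $L^1$}, if for every $A$ we have $\Delta_\mu(A,z)\to0$ in that sense as $\|z\|\to\infty$.
Linear growth of routes in $L^p$ is expressed by the condition
\begin{equation}\tag{$\mathrm H_p$}\label{eq:H}
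  \sup_{z\in\R^d}\frac{m_p(A,z)}{(1+\|z\|)^p}<\infty \qquad\text{for every bounded $A$.}
\end{equation}

This setting is due to Aldous \cite{aldous}, who proved that a planar Poisson network satisfying $(\mathrm H_2)$ has a shape in $L^1$.
He conjectured that the evidently necessary condition $m_1(A,z)=O(\|z\|)$ as $\|z\|\to\infty$ is sufficient for this \cite[Section~1.1]{aldous}.
In its precise form \cite[Section~2.1]{aldous}, the conjecture asserts that a geometric Poisson network satisfying this condition almost surely has a strong shape.
He also suggested that the Poisson process could be replaced by any ergodic point process.
Our first three theorems settle these questions.
To begin with, the conjecture is correct for all but a negligible set of cities, and the mean only has to be finite.

\begin{thm}\label{thm:poisson}
  Let $d\ge2$. Consider a Poisson network such that, for every bounded $A$, we have $m_1(A,z)<\infty$ for all sufficiently large $\|z\|$.
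  Then there is a deterministic seminorm $\mu$ which is a shape in probability and almost surely a weak shape.
  If the network is geometric, then almost surely
  \[
    \big|\{x\in\Pi: D(x_0,x)\le t\}\,\triangle\,\{x\in\Pi:\mu(x)\le t\}\big|=o(t^d) \qquad\text{as }t\to\infty .
  \]
\end{thm}

The exceptional cities cannot be avoided, and they can also dominate the mean.

\begin{thm}\label{thm:moments}
  Let $d\ge 2$.
  \begin{enumerate}[label=\textup{(\alph*)},nosep]
  \item A Poisson network satisfying \eqref{eq:H} has a shape in $L^1$ if $p>1$, and almost surely has a strong shape if $p>d$.
  \item There is a geometric Poisson network which satisfies $(\mathrm H_1)$ and has no shape in $L^1$. There is another which satisfies $(\mathrm H_d)$ and almost surely has no strong shape.
  \end{enumerate}
\end{thm}

Thus both forms of the conjecture fail, and in the plane the almost sure form fails even under the second moment hypothesis of Aldous's theorem.
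Without the Poisson assumption, none of the positive statements survives.

\begin{thm}\label{thm:walls}
  For every $d\ge1$ there is a geometric stationary network, invariant under all isometries and mixing under translations, such that
  \begin{equation}\label{eq:exp}
    \sup_{z\in\R^d}\ \E\sum_{\substack{x\in\Pi\cap A,\ y\in\Pi\cap(z+A)\\ x\ne y}} e^{D(x,y)/\|x-y\|}<\infty \qquad\text{for every bounded $A$,}
  \end{equation}
  but which has no shape in probability, and almost surely no weak shape.
\end{thm}

Condition \eqref{eq:exp} implies \eqref{eq:H} for every $p$.
In \cite{aldous} each non-zero translation is required to be ergodic on its own.
All our examples are mixing, so they meet this requirement as well.

The difficulty in \cref{thm:poisson} is that Kingman's theorem has nothing obvious to act on.
For instance, the route between the Poisson points nearest to two given locations may have infinite mean.
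We therefore prove the following criteria, which are necessary and sufficient and involve no expectation of $D$ at all.

\begin{thm}\label{thm:criteria}
  For every stationary network in any dimension, the following hold almost surely.
  \begin{enumerate}[label=\textup{(\alph*)},nosep]
  \item There is a strong shape if and only if
    \begin{equation}\label{eq:linear}
      \limsup_{\|x\|\to\infty}\frac{D(x_0,x)}{\|x\|}<\infty .
    \end{equation}
  \item There is a weak shape if and only if
    \begin{equation}\label{eq:majority}
      \{x\in\Pi: D(x_0,x)\le M\|x\|\}\text{ has lower density greater than $\tfrac12$ for some $M<\infty$.}
    \end{equation}
  \end{enumerate}
\end{thm}

For first passage percolation with i.i.d.\ weights, (a) is a consequence of the moment criterion of Cox and Durrett \cite{coxdurrett} and Kesten \cite{kesten}.
Weak shape theorems without moments are also known in that case \cite{coxdurrett,kesten,cerftheret}.
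For general stationary weights, Boivin \cite{boivin} obtained a strong shape when the weights lie in the Lorentz space $L^{d,1}$, and Bj\"orklund \cite{bjorklund} treated stationary pseudometrics on $\Z^d$ under the same condition.
Shape theorems on percolation clusters \cite{garetmarchand} and for a class of random geometric graphs \cite{hngs} have been derived from tail estimates.
We have not found a necessary and sufficient condition for general stationary metrics in the literature.

Our proof of \cref{thm:criteria} is modelled on the proofs of Stepanov's differentiability theorem and its approximate version \cite[3.1.8--3.1.9]{federer}, with Kingman's theorem in the place of Rademacher's.
It uses the zero--infinity law for stationary fields of Tanny \cite{tanny} and Angel, Ray and Spinka \cite{ars}, which corresponds to the case $D(u,v)=X_u+X_v$ of part (a).
To check \eqref{eq:majority} for Poisson networks we use an isoperimetric property of percolation (see \cref{thm:percolation}).

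\section{Route basics}\label{sec:basics}

We collect here three known facts.
In this section and the next, $(\Pi,D)$ is a stationary network which is ergodic under $\Z^d$, and $\lambda:=\E|\Pi\cap[0,1)^d|\in(0,\infty)$.
A random set or field is called \textbf{invariant} if it is a measurable function of the network which commutes with translations by $\Z^d$.
We write $\lfloor x\rfloor\in\Z^d$ for the coordinatewise integer part of $x$.
By the ergodic theorem, $|\Pi\cap Q_n|\sim\lambda(2n)^d$ almost surely.

The first fact is due to Tanny \cite{tanny} for $d=1$, and is \cite[Theorem~4]{ars} in general.

\begin{lemma}[Zero--infinity law]\label{lem:zero-infinity}
  If $(X_v)_{v\in\Z^d}$ is a stationary real-valued field, then almost surely $\limsup_{\|v\|\to\infty}X_v/\|v\|$ is either $0$ or $+\infty$.
\end{lemma}

\begin{lemma}\label{lem:tight}
  If $(X_v)_{v\in\Z^d}$ is an invariant real-valued field, then the set of $x\in\Pi$ with $X_{\lfloor x\rfloor}\le\sqrt{\|x\|}$ almost surely has density one.
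\end{lemma}

\begin{proof}
  For any $K$, all but finitely many points of the complement satisfy $X_{\lfloor x\rfloor}>K$.
  By the ergodic theorem, the points with the latter property have density $\lambda^{-1}\E\big[|\Pi\cap[0,1)^d|\,;X_0>K\big]$, which tends to $0$ as $K\to\infty$.
\end{proof}

The third fact is the shape theorem in its easiest case. We include the standard proof.

\begin{lemma}\label{lem:bounded}
  Let $T\colon\Z^d\times\Z^d\to[0,\infty)$ be invariant and symmetric, and satisfy the triangle inequality.
  Suppose that $T(u,v)\le M(1+\|u-v\|)$ for a constant $M$.
  Then there is a deterministic seminorm $\mu$ such that $T(0,v)=\mu(v)+o(\|v\|)$ almost surely.
\end{lemma}

\begin{proof}
  By the subadditive ergodic theorem \cite{kingman}, $T(0,nv)/n$ converges almost surely and in $L^1$ for every $v\in\Z^d$.
  As $|T(u,u+nv)-T(0,nv)|\le 2M(1+\|u\|)$, the limit is unchanged by translations, so it is the constant $\mu(v):=\lim \E T(0,nv)/n$.
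  This formula shows that $\mu$ is symmetric, subadditive, homogeneous under multiplication by positive integers and at most $M\|v\|$.
  Hence it extends to a seminorm on $\R^d$.

  Fix an integer $m\ge1$. Given $v\neq0$, let $n:=\lceil\|v\|/m\rceil$ and $w:=\lfloor v/n\rfloor$.
  Then $\|v-nw\|\le n\sqrt d$, so
  \[ |T(0,v)-\mu(v)|\le |T(0,nw)-n\mu(w)|+M+2Mn\sqrt d . \]
  Since $\|w\|\le m+\sqrt d$, only finitely many $w$ occur, and the first term on the right is $o(n)$.
  Thus $\limsup|T(0,v)-\mu(v)|/\|v\|\le 2M\sqrt d/m$, and $m$ was arbitrary.
\end{proof}

\section{Routes without moments}\label{sec:criteria}

This section contains the proof of \cref{thm:criteria}.

The idea is as follows.
If two cities can each reach a majority of the cities around them at linear cost, then they can reach a common city, and hence each other.
So $D$ is Lipschitz on a set of cities of positive density, and on that set \cref{lem:bounded} produces a shape.
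Every other city is attached to this set by a route whose length is a stationary field.
Such a field is negligible at most points, and by the zero--infinity law it is negligible everywhere as soon as it grows at most linearly.

Define a \textbf{core} to be an invariant set $G\subset\Pi$, almost surely non-empty, for which there is a constant $M$ such that almost surely
\begin{equation}\label{eq:core}
  D(x,y)\le M(1+\|x-y\|)\qquad\text{for all }x,y\in G .
\end{equation}

\begin{prop}\label{prop:find-core}
  If \eqref{eq:majority} holds with positive probability, then the network has a core.
\end{prop}

\begin{proof}
  For an integer $K\ge1$, let $G_K$ consist of the points $x\in\Pi$ such that, for every integer $n\ge K$,
  \begin{align}
    |\{y\in\Pi\cap(x+Q_n): D(x,y)\le Kn\}|&\ge\big(\tfrac12+\tfrac1K\big)\lambda(2n)^d, \label{eq:many}\\
    |\Pi\cap(x+Q_n)|&\le\big(1+\tfrac1K\big)\lambda(2n)^d. \label{eq:few}
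  \end{align}
  This is an invariant set.
  The cube $x_0+Q_n$ lies between $Q_{n-c}$ and $Q_{n+c}$, where $c=\lceil\|x_0\|\rceil$.
  Hence, almost surely on the event \eqref{eq:majority}, we have $x_0\in G_K$ for all large $K$.
  By ergodicity we can fix $K$ so that $G_K$ is almost surely non-empty.

  Choose an integer $J\ge K$ with $(1+\frac1J)^d(1+\frac1K)<1+\frac2K$.
  Given distinct $x,x'\in G_K$, let $r:=\lceil\|x-x'\|\rceil$ and $n:=Jr$.
  The two sets which \eqref{eq:many} associates to $x$ and $x'$ have sizes adding up to at least $(1+\frac2K)\lambda(2n)^d$.
  Both lie in $\Pi\cap(x+Q_{n+r})$, which by \eqref{eq:few} has fewer points than that.
  They therefore intersect, and $D(x,x')\le 2Kn\le 2KJ(1+\|x-x'\|)$.
\end{proof}

\begin{prop}\label{prop:use-core}
  If the network has a core, then there is a deterministic seminorm $\mu$ which is a shape in probability and almost surely a weak shape.
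  Almost surely on the event \eqref{eq:linear}, it is a strong shape.
\end{prop}

In the proof we allow travel outside the core at a fixed price per unit distance.
Aldous \cite[Section~3]{aldous} uses a similar penalty to deal with missing values along a line.

\begin{proof}
  Let $G$ and $M$ be as in \eqref{eq:core}, and write $\ell(x,y):=M(1+\|x-y\|)$.
  For $u,v\in\Z^d$ define
  \[
    T(u,v):=\min\Big\{\ell(u,v),\ \inf_{a,b\in G}\big(\ell(u,a)+D(a,b)+\ell(b,v)\big)\Big\}.
  \]
  Consider any chain of steps from $u$ to $v$ which begins and ends with a step priced by $\ell$, and in which steps between points of $G$ may instead be priced by $D$.
  Merging two consecutive steps of the same kind does not increase the total price, and by \eqref{eq:core} neither does replacing $\ell$ by $D$ between two points of $G$.
  So $T(u,v)$ is the infimum of the prices of all such chains, and $T$ satisfies the triangle inequality.
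  Let $\mu$ be the seminorm given by \cref{lem:bounded}.

  Let $g(v)$ be the point of $G$ nearest to $v$.
  The same two operations turn a chain between two points of $G$ into a single step priced by $D$.
  Together with the definition of $T$, this gives
  \[ \big|T(0,v)-D(g(0),g(v))\big|\le\ell(0,g(0))+\ell(v,g(v)). \]
  The stationary field $\|v-g(v)\|$ is at most $\|v\|+\|g(0)\|$, so it is $o(\|v\|)$ by \cref{lem:zero-infinity}.
  Therefore, almost surely,
  \begin{equation}\label{eq:on-core}
    D(g(0),g(v))=\mu(v)+o(\|v\|).
  \end{equation}

  Now let $X_v$ be the maximum of $D(x,g(v))$ over $x\in\Pi$ with $\lfloor x\rfloor=v$, or $0$ if there is no such $x$.
  This is an invariant field, and \eqref{eq:on-core} shows that
  \[ |D(x_0,x)-\mu(x)|\le X_{\lfloor x\rfloor}+o(\|x\|). \]
  By \cref{lem:tight}, $\mu$ is a weak shape.
  If \eqref{eq:linear} holds, then the bound
  \[ D(x,g(v))\le D(x,x_0)+D(x_0,g(0))+D(g(0),g(v)) \]
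  gives $X_v=O(\|v\|)$.
  \cref{lem:zero-infinity} improves this to $X_v=o(\|v\|)$, so $\mu$ is a strong shape.

  Finally, fix a bounded set $A$ and let $A':=A+[0,1)^d$.
  The variables
  \[ Y_v:=\sum_{y\in\Pi\cap(v+A')}\big(1+D(y,g(v))\big),\qquad v\in\Z^d, \]
  are finite and identically distributed.
  With $v=\lfloor z\rfloor$, the triangle inequality yields
  \[ \Delta_\mu(A,z)\le Y_0\,Y_v\,\frac{1+|D(g(0),g(v))-\mu(z)|}{\|z\|}, \]
  and by \eqref{eq:on-core} the right-hand side tends to $0$ in probability.
\end{proof}

\begin{proof}[Proof of \cref{thm:criteria}]
  Both conditions are clearly necessary.
  Almost every ergodic component of a stationary network is again a stationary network, so for sufficiency we may assume ergodicity.
  Since \eqref{eq:linear} implies \eqref{eq:majority}, both parts then follow from \cref{prop:find-core,prop:use-core}.
\end{proof}

\section{Routes on percolation}\label{sec:percolation}

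We next give a way to verify \eqref{eq:majority} from a first moment.
In site percolation on $\Z^d$, call an edge \textbf{open} if both of its endpoints are open.
In the following theorem the metric may depend on the percolation in an arbitrary way.

\begin{thm}\label{thm:percolation}
  For every $d\ge2$ there is $s_d<1$ with the following property.
  Let $(\Pi,D)$ be a stationary network in which $\Pi$ is the set of open sites of Bernoulli site percolation with parameter $s\ge s_d$.
  Suppose that $\E[D(0,e_i)\,;\,0,e_i\in\Pi]<\infty$ for each standard basis vector $e_i$.
  Then \eqref{eq:majority} holds almost surely.
\end{thm}

Let $\Lambda_n:=Q_n\cap\Z^d$, a box of side $2n$.
For $S\subset\Lambda_n$, let $\partial S$ be the set of edges between $S$ and $\Lambda_n\setminus S$.
We need to know that the box cannot be cut into two large pieces without cutting many open edges.
Much finer isoperimetric estimates for supercritical percolation are available \cite{benjaminimossel,mathieuremy,pete}, but for $s$ near $1$ a Peierls argument gives exactly the statement we use.

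\begin{prop}\label{prop:cuts}
  Let $d\ge2$ and $\delta>0$, and let $s$ be sufficiently close to $1$.
  Almost surely, for all large $n$, every $S\subset\Lambda_n$ with $\min\{|S|,|\Lambda_n\setminus S|\}\ge2\delta|\Lambda_n|$ has at least $\delta|\Lambda_n|/(4n)$ open edges in $\partial S$.
\end{prop}

We first deduce the theorem.

\begin{proof}[Proof of \cref{thm:percolation}]
  Take $\delta=2^{-d-2}$, and choose $s_d>\frac34$ so that \cref{prop:cuts} applies for $s\ge s_d$.
  Define
  \[
    S_n(t):=\{v\in\Pi\cap\Lambda_n: D(x_0,v)\le t\},\qquad
    t_n:=\min\big\{t: |S_n(t)|\ge\tfrac34|\Lambda_n|\big\}.
  \]
  By the law of large numbers, $t_n$ is well defined for all large $n$.

  Let $n$ be large and $k:=\lceil n/2\rceil$.
  If $t_k\le t<t_n$, then $\frac34 2^{-d}|\Lambda_n|\le|S_n(t)|<\frac34|\Lambda_n|$, so $\partial S_n(t)$ contains at least $\delta|\Lambda_n|/(4n)$ open edges.
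  An open edge $uv$ belongs to $\partial S_n(t)$ only when $t$ lies between $D(x_0,u)$ and $D(x_0,v)$, that is, in an interval of length at most $D(u,v)$.
  Integrating over $t$, we obtain
  \[
    (t_n-t_k)\,\frac{\delta|\Lambda_n|}{4n}\le\sum_{\text{open edges }uv\text{ in }\Lambda_n}D(u,v).
  \]
  By the ergodic theorem the right-hand side is almost surely $O(|\Lambda_n|)$.
  Hence $t_n\le t_{\lceil n/2\rceil}+O(n)$, and iterating gives $t_n\le Cn$ for all large $n$, with a random $C<\infty$.

  Every $v\in S_n(t_n)$ outside $\Lambda_{\lfloor n/4\rfloor}$ then satisfies $D(x_0,v)\le 5C\|v\|$, once $n$ is large.
  These sites make up at least a fraction $\frac34-4^{-d}>\frac12$ of $\Lambda_n$, and so also of $\Pi\cap\Lambda_n$.
\end{proof}

\begin{proof}[Proof of \cref{prop:cuts}]
  A \textbf{cut} is a set of edges of the form $\partial S$.
  Since the unit squares generate the cycle space of $\Lambda_n$, a set of edges is a cut if and only if it contains an even number of edges of every unit square.
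  A cut is \textbf{minimal} if it is non-empty and contains no other non-empty cut.

  Call two edges adjacent if they lie in a common unit square.
  Each connected component of a cut meets every square evenly, and so is itself a cut.
  Hence minimal cuts are connected (this argument is from Tim\'ar \cite{timar}).
  It follows that at most $C^k$ minimal cuts of size $k$ contain an edge at a given site, where $C$ depends only on $d$.

  For a minimal cut $\Gamma$, choose $S_\Gamma$ with $\partial S_\Gamma=\Gamma$ and $|S_\Gamma|\le|\Lambda_n|/2$.
  The edge-isoperimetric inequality for the grid \cite{bollobasleader} gives $|\partial S|\ge|S|^{1-1/d}$ whenever $|S|\le|\Lambda_n|/2$.
  As $d\ge2$, this implies
  \begin{equation}\label{eq:iso}
    |S_\Gamma|\le|\Gamma|^2\qquad\text{and}\qquad|S_\Gamma|\le2n|\Gamma| .
  \end{equation}

  Call $\Gamma$ \textbf{bad} if fewer than half of its edges are open, and let $Z_n$ be the sum of $|\Gamma|^2$ over all bad minimal cuts.
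  If $\Gamma$ is bad and has size $k$, then at least $k/(4d)$ of its at most $2k$ endpoints are closed.
  This has probability at most $\eta^{2k}$, where $\eta:=2(1-s)^{1/(8d)}$.
  Cuts with no common endpoint are bad independently.
  Using Cauchy--Schwarz for the remaining pairs, we get
  \[
    \E Z_n\le|\Lambda_n|\sum_{k\ge1}k^2C^k\eta^{2k},\qquad
    \Var Z_n\le|\Lambda_n|\Big(\sum_{k\ge1}k^2C^k\eta^{k}\Big)^2 .
  \]
  For $s$ close to $1$, both series are at most $\delta/2$.
  Chebyshev's inequality then gives $\P(Z_n>\delta|\Lambda_n|)\le1/|\Lambda_n|$, which is summable.
  So almost surely $Z_n\le\delta|\Lambda_n|$ for all large $n$.

  Now let $S$ be as in the statement, and let $N$ be the number of open edges in $\partial S$.
  Because $\partial(S\triangle S')=\partial S\triangle\partial S'$, we can remove minimal cuts from $\partial S$ one at a time, and so write it as a disjoint union of minimal cuts $\Gamma_1,\dots,\Gamma_m$.
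  The set $S\triangle S_{\Gamma_1}\triangle\cdots\triangle S_{\Gamma_m}$ has empty boundary, so it is $\emptyset$ or $\Lambda_n$.
  Thus the sets $S_{\Gamma_i}$ cover either $S$ or its complement.
  Applying the first bound of \eqref{eq:iso} to the bad cuts and the second to the others, we conclude that
  \[ 2\delta|\Lambda_n|\le\sum_i|S_{\Gamma_i}|\le Z_n+4nN\le\delta|\Lambda_n|+4nN. \qedhere \]
\end{proof}

\section{Poisson routes}\label{sec:poisson}

We now prove \cref{thm:poisson,thm:moments}.
We will use the fact that a Poisson network almost surely has at most one weak shape.
Indeed, two distinct seminorms differ by at least $c\|x\|$ on some open cone, and a set of density one has infinitely many points in every open cone.

\begin{proof}[Proof of \cref{thm:poisson}]
  Choose $L$ with $1-e^{-L^d}\ge s_d$, and let $A:=[0,L)^d$.
  Choose $N>L$ so that $m_1(A,Ne_i)<\infty$ for all $i$.
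  Declare $v\in\Z^d$ open if $Nv+A$ contains a point of $\Pi$, and in that case let $\xi_v$ be the lexicographically first such point.
  The open sites, with the pseudometric $D'(u,v):=D(\xi_u,\xi_v)$, form a stationary network to which \cref{thm:percolation} applies.
  So this network satisfies \eqref{eq:majority} almost surely.

  Decompose the law of $(\Pi,D)$ into ergodic components for the action of $N\Z^d$.
  In almost every component, \cref{prop:find-core} provides a core $G'$ for the network of open sites.
  Since $N\|u-v\|\le\|\xi_u-\xi_v\|+L\sqrt d$, the set $\{\xi_v:v\in G'\}$ becomes a core for $(\Pi,D)$ when space is scaled by $1/N$.
  By \cref{prop:use-core}, each such component has a seminorm $\mu$ which is a shape in probability and almost surely a weak shape.
  The weak shape is determined by the network and is shared by all its translates.
  Ergodicity under $\R^d$ therefore shows that $\mu$ is the same for almost all components.
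  Integrating over the components proves the first assertion.

  If the network is geometric, then $\mu\ge\|\cdot\|$, again because a set of density one has infinitely many points in every open cone.
  Both sets in the second assertion then lie within distance $t+\|x_0\|$ of the origin.
  Fix $\eps\in(0,1)$.
  Apart from $o(t^d)$ exceptions, every point $x$ of their symmetric difference satisfies $|\mu(x)-t|\le\eps t$.
  By the law of large numbers, this shell contains at most $C\eps t^d$ points of $\Pi$ for large $t$, where $C$ depends only on $d$.
\end{proof}

\begin{proof}[Proof of \cref{thm:moments}\textup{(a)}]
  Since $D\le1+D^p$, \cref{thm:poisson} applies and gives a seminorm $\mu$.

  Suppose that $p>1$, and let $N_z:=|\Pi\cap A|\cdot|\Pi\cap(z+A)|$.
  For any event $E$ and $\|z\|\ge1$, H\"older's inequality and \eqref{eq:H} give
  \[
    \E\big[\Delta_\mu(A,z)\,;E\big]
    \le\frac{m_p(A,z)^{1/p}+\mu(z)(\E N_z)^{1/p}}{\|z\|}\;\E[N_z\,;E]^{1-1/p}
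    \le C\,\P(E)^{(1-1/p)/2},
  \]
  where we used that $\E N_z^2$ is bounded.
  Thus $\Delta_\mu(A,z)$ is uniformly integrable, and it tends to $0$ in $L^1$.

  Suppose now that $p>d$, and fix $q\in(d,p)$.
  By \cref{thm:criteria} it is enough to verify \eqref{eq:linear}.
  Let $\pi(v)$ be the point of $\Pi$ nearest to $v\in\Z^d$, so that $\pi(0)=x_0$.
  If $k\le\|x_0\|<k+1$, then $\pi(0)$ and $\pi(e_i)$ both lie within distance $k+3$ of the origin.
  By \eqref{eq:H}, the sum of $D(x,y)^p$ over all pairs of points in that ball has mean at most $C(k+1)^{2d+p}$.
  H\"older's inequality gives
  \[
    \E D(\pi(0),\pi(e_i))^q\le\sum_{k\ge0}\big(C(k+1)^{2d+p}\big)^{q/p}\,\P(\|x_0\|\ge k)^{1-q/p}<\infty .
  \]
  Let $f(v):=D(x_0,\pi(v))$.
  By the ergodic theorem, the sum of $|f(u)-f(v)|^q$ over the edges $uv$ of $\Lambda_n$ is almost surely $O(n^d)$.
  Morrey's inequality, applied to the multilinear interpolation of $f$, states that
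  \[
    \max_{\Lambda_n}f-\min_{\Lambda_n}f\le C_{d,q}\,n^{1-d/q}\Big(\sum_{uv}|f(u)-f(v)|^q\Big)^{1/q}.
  \]
  Hence $f(v)=O(\|v\|)$.
  It remains to bound $U_v$, the maximum of $D(x,\pi(v))$ over $x\in\Pi$ with $\lfloor x\rfloor=v$ (or $0$ if there is no such $x$).
  If such an $x$ exists, then both $x$ and $\pi(v)$ are within distance $\sqrt d$ of $v$, so $\E U_0^p<\infty$.
  As $p>d$, the Borel--Cantelli lemma gives $U_v\le\|v\|$ for all but finitely many $v$.
  This proves \eqref{eq:linear}.
\end{proof}

For part (b) we give each city $x$ a private driveway of length $W_x$.
Independent driveways with finite mean and infinite $d$th moment already rule out a strong shape under $(\mathrm H_1)$; this is the obstruction found by Cox and Durrett \cite{coxdurrett}.
To go further, we give the longest driveways to the most isolated cities.
A city with no neighbour within distance about $\|z\|$ contributes nothing to $m_p(A,z)$, however long its driveway is.

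\begin{proof}[Proof of \cref{thm:moments}\textup{(b)}]
  Let $p\in\{1,d\}$, and let $\omega$ be the volume of the unit ball.
  For $x\in\Pi$, let $R_x$ be the distance to the nearest other point of $\Pi$, and define
  \[
    V_x:=\omega R_x^d,\qquad W_x:=e^{V_x/p}(1+V_x)^{1/d-1/p},\qquad D(x,y):=\|x-y\|+W_x+W_y\quad(x\ne y).
  \]
  This is a geometric Poisson network, and it is mixing because it is a factor of $\Pi$.
  By \cref{lem:tight}, its weak shape is the Euclidean norm.

  Add to $\Pi$ two fixed points $x,y$ at distance $r$, and let $a:=\omega r^d$.
  In the resulting configuration, $V_x$ is the minimum of $a$ and a standard exponential variable, so
  \begin{equation}\label{eq:driveway}
    \E W_x^p=\int_0^a(1+u)^{p/d-1}\,du+(1+a)^{p/d-1}\asymp(1+r)^p .
  \end{equation}
  By the Mecke formula \cite[Theorem~4.4]{lastpenrose}, $m_p(A,z)$ is the integral over $x\in A$ and $y\in z+A$ of $\E D(x,y)^p$, computed with $x$ and $y$ added.
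  Hence \eqref{eq:H} holds.

  Let $p=1$ and let $A$ be a unit cube.
  By \cref{thm:poisson}, the Euclidean norm is a shape in probability.
  Since $A$ and $z+A$ are both occupied with probability bounded away from $0$, no other positively homogeneous function can be a limit in $L^1$.
  However, \eqref{eq:driveway} and the Mecke formula show that $\liminf_{\|z\|\to\infty}\E\Delta_{\|\cdot\|}(A,z)>0$.

  Let $p=d$, so that $W_x=e^{V_x/d}$.
  Then $W_x\ge4^k$ exactly when $R_x\ge\rho_k$, where $e^{-\omega\rho_k^d}=4^{-kd}$.
  Let $N_k$ be the number of such points with $4^k\le\|x\|<2\cdot4^k$.
  Its mean is $c:=\omega(2^d-1)$.
  Two points counted by $N_k$ are at least $\rho_k$ apart.
  The union of the balls of radius $\rho_k$ around them therefore has volume at least $\frac32\omega\rho_k^d$, and the balls are disjoint if the points are more than $2\rho_k$ apart.
  Thus
  \[ \E N_k(N_k-1)\le c^2+c\,4^{kd}\cdot\omega(2\rho_k)^d\cdot4^{-3kd/2}=c^2+o(1), \]
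  and $\P(N_k\ge1)$ is bounded away from $0$.
  As $\rho_k=O(k^{1/d})$, the variables $N_k$ with $k$ large depend on disjoint regions and are independent.
  So almost surely infinitely many $x\in\Pi$ have $W_x\ge\|x\|/2$, and the Euclidean norm is not a strong shape.
  Any strong shape would also be a weak shape, so there is none.
\end{proof}

\section{Routes through walls}\label{sec:walls}

It remains to prove \cref{thm:walls}.
\cref{prop:cuts} expresses the fact that the holes in a Poisson process do not join up into long barriers.
We build a point process in which they do, and charge a toll for crossing each barrier.
A barrier has no effect on pairs of cities whose distance is less than its width.
Barriers of many widths can together double the length of long routes while covering very little of space.
If the total toll is capped, this effect disappears again on a still larger scale, and we can start afresh.

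\begin{proof}[Proof of \cref{thm:walls}]
  Let $\nu$ be the isometry-invariant measure on affine hyperplanes, normalized so that the hyperplanes separating $x$ from $y$ have measure $\|x-y\|$.
  The hyperplanes within distance $w$ of a given point then have measure $\kappa w$, where $\kappa$ depends only on $d$.
  Let $a_1:=1$, and for $j\ge1$ define
  \[
    n_j:=\big\lceil e^{j^2}/j^2\big\rceil,\qquad q_j:=\frac1{j^2n_j}\le e^{-j^2},\qquad b_j:=j^3\,2^{n_j}a_j,\qquad a_{j+1}:=(j+1)b_j .
  \]
  Since $b_{j+1}\ge 2b_j$, we have
  \begin{equation}\label{eq:earlier}
    b_1+\dots+b_{j-1}\le 2b_{j-1}=2a_j/j\qquad\text{for }j\ge2 .
  \end{equation}
  For $1\le i\le n_j$ let $w_{j,i}:=2^ia_j$, and let $\cH_{j,i}$ be a Poisson process of hyperplanes with intensity $(q_j/w_{j,i})\,\nu$.
  Let $\Pi_0$ be a Poisson process of intensity $1$ in $\R^d$, and take all these processes to be independent.

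  Call $x\in\R^d$ \textbf{free} if, for all $j$ and $i$, its distance from every hyperplane of $\cH_{j,i}$ exceeds $w_{j,i}$.
  A given point is free with probability
  \[ \theta:=\exp\Big(-\kappa\sum_jn_jq_j\Big)=\exp\Big(-\kappa\sum_j j^{-2}\Big)>0, \]
  and two given points are both free with probability at least $\theta^2$.
  Let $\Pi$ be the set of free points of $\Pi_0$.
  Let $N_{j,i}(x,y)$ be the number of hyperplanes of $\cH_{j,i}$ separating $x$ from $y$, and put
  \[
    S_j(x,y):=j^2\sum_{i=1}^{n_j}w_{j,i}\,N_{j,i}(x,y),\qquad
    D(x,y):=\|x-y\|+\sum_{j\ge1}\min\{S_j(x,y),\,b_j\}.
  \]
  Each term of $D$ is a pseudometric on the free points, and
  \begin{equation}\label{eq:hidden}
    N_{j,i}(x,y)=0\qquad\text{whenever $x,y$ are free and $w_{j,i}>\|x-y\|$.}
  \end{equation}
  In particular $D$ is finite on $\Pi$.
  The law of $(\Pi,D)$ is isometry invariant.
  The $\nu$-measure of the hyperplanes meeting both a fixed ball and its translate by $z$ tends to $0$ as $\|z\|\to\infty$.
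  Hence each $\cH_{j,i}$ is mixing, and so is $(\Pi,D)$, being a factor of a product of mixing systems.
  As $\Pi$ has positive intensity, it is almost surely non-empty.

  \medskip
  We next prove \eqref{eq:exp}.
  Fix $x,y\in\R^d$ at distance $r>0$.
  If $r<1$ and both points are free, then $D(x,y)=r$.
  If $r\ge1$, choose $j$ with $a_j\le r<a_{j+1}$, and let $I$ be the set of $i\le n_j$ for which $t_i:=w_{j,i}/r\le1$.
  When both points are free, \eqref{eq:earlier} and \eqref{eq:hidden} give
  \[ \frac{D(x,y)}r\le2+F,\qquad\text{where}\quad F:=j^2\sum_{i\in I}t_i\,N_{j,i}(x,y). \]
  The $N_{j,i}(x,y)$ are independent Poisson variables with means $q_j/t_i$.
  We have $\sum_{i\in I}t_i\le2$, and $e^{ut}-1\le ut+t^2e^u$ for $u\ge0$ and $t\in[0,1]$.
  Therefore
  \[
    \log\E e^F=\sum_{i\in I}\frac{q_j}{t_i}\big(e^{j^2t_i}-1\big)\le j^2n_jq_j+q_je^{j^2}\sum_{i\in I}t_i\le3 .
  \]
  So $\E[e^{D(x,y)/r}\,;\,x,y\text{ free}]\le e^5$ in all cases.
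  Since $\Pi_0$ is independent of the hyperplanes, integrating over $x$ and $y$ gives \eqref{eq:exp}.

  \medskip
  Finally, we show that the ratio $D(x,y)/\|x-y\|$ oscillates.
  Let $A$ be a unit cube and let $\|z\|$ be large.
  Condition on $\Pi_0$ meeting both $A$ and $z+A$, an event of probability $(1-e^{-1})^2$.
  Let $x$ and $y$ be the lexicographically first points of $\Pi_0$ in these two cubes, and let $r:=\|x-y\|=\|z\|+O(1)$.
  These points are independent of the hyperplanes, so with probability at least $\theta^2$ both belong to $\Pi$.

  First take $z=a_je_1$ and let $j\to\infty$.
  If $x,y\in\Pi$, then $S_k(x,y)=0$ for all $k\ge j$ by \eqref{eq:hidden}, and \eqref{eq:earlier} gives $D(x,y)=(1+o(1))\|z\|$.
  Now take $z=b_je_1$.
  If $x,y\in\Pi$, then in the same way
  \[ D(x,y)=\|z\|+\min\{S_j(x,y),\,b_j\}+o(\|z\|). \]
  Given $\Pi_0$, the variable $S_j(x,y)$ has mean $j^2n_jq_jr=r$ and variance
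  \[ j^4q_jr\sum_{i=1}^{n_j}w_{j,i}\le j^2\,2^{n_j}a_j\,r=b_jr/j . \]
  So $S_j(x,y)/b_j\to1$ in probability, and on the event that $x,y\in\Pi$ we have $D(x,y)/\|z\|\to2$ in probability.

  A shape in probability would thus have both $\mu(e_1)=1$ and $\mu(e_1)=2$, so there is none.
  By \cref{prop:find-core,prop:use-core}, the event \eqref{eq:majority} has probability zero, and so almost surely there is no weak shape either.
\end{proof}

\section{Open problems}

\begin{problem}
  How far can the constant $\frac12$ in \eqref{eq:majority} be lowered?
  For first passage percolation, is any positive lower density enough?
\end{problem}

\begin{problem}
  Characterize the ergodic point processes for which \cref{thm:poisson} holds.
  Is an isoperimetric property like the one in \cref{prop:cuts} necessary?
\end{problem}

The examples in \cref{thm:moments} are pseudometrics, as the conjecture allows, but their driveways are not straight roads between cities.

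\begin{problem}
  Let $d=2$, and let $D$ be the route length in a connected stationary graph on the Poisson points whose edges are non-crossing line segments.
  Are the exponents in \cref{thm:moments} still optimal in this class?
\end{problem}

\end{document}
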